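\documentclass[aps,pra,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Optimal programming of spin-glass ensembles by wavefront shaping through a scattering medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light can evaluate the energy of a fully-connected spin system in a single pass. A scattering medium supplies the random couplings, and a phase bias on the input was shown to shift their histogram. However, their joint statistics could not be prescribed, while free-space machines achieve this only by setting every coupling separately. Here we prove, for a Gaussian transmission matrix, that a phase-only bias can turn the couplings into independent Gaussian variables with individually chosen means and variances, zero variance included. The construction is exact outside an event of vanishing probability. For $N$ spins and a sufficient number $M$ of detected modes, the least number of modulator segments is $N+D^2+N^3/M$ within constant factors, where $D$ is the Wasserstein distance from the target to the standard Sherrington-Kirkpatrick ensemble. With $M=N^2$, that model is obtained with tuneable ferromagnetic bias and arbitrary bounded fields from $O(N)$ segments, against order $N^2$ in existing programmable machines. With $O(N^2)$ segments the same hardware realises any given coupling matrix.
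\end{abstract}

\maketitle

\section{Introduction}

Many hard optimisation problems can be written as the search for the ground state of an Ising Hamiltonian \cite{barahona,lucas}. The reference model for their typical behaviour is the Sherrington-Kirkpatrick (SK) spin glass, whose couplings are independent Gaussian variables \cite{sk,nishimori}. Both facts have motivated the construction of optical Ising machines, notably from parametric oscillators \cite{mcmahon} and from spatial light modulators (SLMs) \cite{spim}.

The first SLM machines were restricted to rank-one couplings. Full programmability has since been reached by multiplexing rank-one terms \cite{yamashita,luo,veraldi}, by displaying products of spins \cite{sakellariou} and by engineering the Fourier plane \cite{li}, and calibration now extends over the whole modulator \cite{karavelas}. For a dense, full-rank problem on $N$ spins, each of these schemes has to set of order $N^2$ values.

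Multiple scattering avoids this cost, because the medium itself provides all-to-all random couplings \cite{scalable,leonetti}. Jacucci \emph{et al.} \cite{jacucci} made such a simulator tuneable. From the measured transmission matrix \cite{popoff} they computed one bias phase per spin, and used it to shift the coupling histogram, induce a magnetised ground state and add a field. They left the targeting of specific couplings open, and suggested selecting or grouping pixels as a possible route. A thin diffuser was later used to tune the interaction range \cite{delloye}.

However, a histogram does not determine a spin-glass ensemble. The couplings produced by $M$ output modes form a Wishart matrix, which can be told apart from an SK matrix whenever $M\ll N^3$ \cite{bder,jiangli}. Moreover, a bias computed from the medium introduces correlations of its own.

In this article, we show how to prescribe the joint law of all the couplings with the hardware of Ref.~\cite{jacucci}. We also prove that the number of phases we use is the smallest possible, up to a constant factor. The work is entirely analytical.

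\section{Results}

We assign to each of $N\ge3$ spins $\sigma_i=\pm1$ a tile of $2Q$ equally illuminated SLM pixels, where $Q$ is a power of two. Pixel $k$ of tile $i$ carries a static bias $\psi_{ik}$, and flipping the spin adds $\pi$ to the whole tile. The pixel is linked to the $M$ detected modes by a column $t_{ik}$ of the transmission matrix $T$.

We identify $\mathbb{C}^M$ with $\mathbb{R}^n$, where $n=2M$ and $u\cdot v=\mathrm{Re}\,u^\dagger v$. A vector or matrix is called \emph{standard} if its real components are independent $\mathcal N(0,1)$ variables. We adopt the usual model of a thick medium, in which $T$ is standard. The field of spin $i$ is
\begin{equation}
v_i=(2Q)^{-1/2}\sum_k t_{ik}e^{\ii\psi_{ik}},
\end{equation}
and a single detector records
\begin{equation}
I_T=\Big|\sum_i\sigma_iv_i\Big|^2=\sum_i|v_i|^2-2\sqrt n\,H,
\end{equation}
with
\begin{equation}\label{eq:J}
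H=-\sum_{j<i}J_{ij}\sigma_i\sigma_j,\qquad J_{ij}=\frac{v_i\cdot v_j}{\sqrt n}.
\end{equation}
Without bias, each $J_{ij}$ has zero mean and unit variance. Arrays of couplings are regarded as symmetric matrices with zero diagonal, and $\|\cdot\|$ is the operator norm.

Each half of a tile is divided by repeated bisection into $1,2,4,\dots$ or $Q$ equal \emph{segments}, whose pixels share one phase. The depth may vary between halves and may depend on $T$. The total number $P$ of segments is the number of phases to be controlled.

The target is the ensemble
\begin{equation}\label{eq:target}
J^*_{ij}=\mu_{ij}+s_{ij}W_{ij}\qquad(j<i),
\end{equation}
where the $W_{ij}$ are independent $\mathcal N(0,1)$ variables, the $\mu_{ij}$ are real and $0\le s_{ij}\le2$. A coupling with $s_{ij}=0$ is pinned to the value $\mu_{ij}$. We define
\begin{equation}
R_i^2=\sum_{j<i}\big[\mu_{ij}^2+(s_{ij}-1)^2\big],\qquad D^2=\sum_iR_i^2,
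\end{equation}
and $R=\max_iR_i$. Thus $D$ is the quadratic Wasserstein distance from the target to the standard SK ensemble, $\mu=0$ and $s=1$.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. We fix a sufficiently large absolute constant $C_1$ and assume
\begin{equation}\label{eq:M}
M\ge C_1\big(N+\|\mu\|^2\big).
\end{equation}

\begin{theorem}\label{th:up}
Let $Q\ge C_1(R^2+N^2/M+\ln N)$. There is an explicit randomised rule that computes a phase-only bias from $T$, and a matrix $J^*$ distributed exactly as in Eq.~\eqref{eq:target}, such that
\begin{equation}
J=J^*\quad\text{and}\quad P\le C\big(N+D^2+N^3/M\big)
\end{equation}
with probability at least $1-CNe^{-c\min(Q,N)}$.
\end{theorem}

The probability is over the medium and the random choices of the rule, and tends to one as $N$ grows. Hence the law of $J$ approaches the target in total variation. The same then holds for any quantity derived from $J$, at any temperature, including its sample-to-sample fluctuations.

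The bias is built one spin at a time (Appendix~\ref{app:up}). Given the earlier fields, the couplings of spin $i$ are linear in $v_i$. They therefore have the required law if $v_i$ follows a suitable Gaussian distribution, which differs from ordinary speckle in both mean and covariance.

To produce this distribution, we leave the first half of the tile unbiased and use its field as a source of randomness. The second half adds a correction that depends linearly on that field. The correction may alter the covariance in all $N$ directions, yet in each realisation it is a single vector. It can thus be written by shaping a single output mode. Further modes need to be shaped only where the variance must fall below half of its natural value. For $s=1$ there are no such modes, and the operation resembles the single-mode phase conjugation of Ref.~\cite{jacucci}. The difference is that the mode is adapted to each spin, and its amplitude is set to a prescribed value instead of being maximised.

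No other rule is more economical, whatever its computational cost (Appendix~\ref{app:low}).

\begin{theorem}\label{th:low}
For any $Q$, suppose that a rule uses at most $P$ segments and produces couplings whose law is within total variation distance $1/2$ of Eq.~\eqref{eq:target}. Then
\begin{equation}
P\ge c\big(N+D^2+N^3/M\big).
\end{equation}
This remains true if the segment amplitudes can also be chosen, at fixed power per tile.
\end{theorem}

The three terms have distinct origins. The first counts the spins, the second pays for changing means and variances, and the third pays for removing the Wishart correlations. Taking $P=2NQ$ shows that Theorem~\ref{th:low} also bounds the number of physical pixels. The tile size in Theorem~\ref{th:up} is therefore optimal too, apart from the term $\ln N$, whenever $NR^2=O(D^2)$.

\begin{table}[t]
\caption{Optimal number of segments. In the first three rows the means are arbitrary, subject to $\mu_{ij}=O(N^{-1/2})$ on unpinned bonds. Pinned values in the third row are bounded. The constants in the second column must be large enough for Eq.~\eqref{eq:M}.}
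\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Target & $M$ & $P$\\ \hline
SK with prescribed means & $\ge CN$ & $\Theta(N+N^3/M)$\\
The same & $\ge CN^2$ & $\Theta(N)$\\
The same, $k$ bonds pinned & $\ge CN^2$ & $\Theta(N+k)$\\
Any fixed matrix, $\|\mu\|\le\sqrt N$ & $\ge CN$ & $\Theta(N^2)$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists some consequences. The choice $\mu_{ij}=J_0/\sqrt N$ and $s=1$ makes $H/\sqrt N$ the SK model with ferromagnetic bias $J_0$. Its paramagnetic, glassy and ferromagnetic phases are thus all accessible. Planted patterns, community structure and smooth spatial profiles of the mean have the same cost. For $M\ge N^2$ and large $N$, this cost is $O(N)$ segments on tiles of $O(\ln N)$ pixels. More generally, for these targets the requirement $M\gtrsim N^3$ of the unbiased medium is replaced by
\begin{equation}
PM\gtrsim N^3 .
\end{equation}

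An external field can be included through a static reference, as in Ref.~\cite{jacucci}. We add a tile with index $0$, fixed at $\sigma_0=1$ and $N$ times larger than the others, so that its field is $\sqrt N v_0$. The rule leaves the first tile unbiased, so it applies unchanged. The detector now measures
\begin{equation}
\frac1{\sqrt N}\sum_{1\le j<i}J_{ij}\sigma_i\sigma_j+\sum_iJ_{i0}\sigma_i
\end{equation}
up to scale and offset. Setting $\mu_{i0}=h_i$ and $s_{i0}=0$ gives exactly the fields $h_i$. This adds $h_i^2+1$ to $R_i^2$ and at most $(\sum_ih_i^2)^{1/2}$ to $\|\mu\|$. Bounded fields therefore leave Table~\ref{tab} unchanged.

These counts cannot be matched by a machine without a source of disorder. Suppose that its couplings are a locally Lipschitz function of fewer than $N(N-1)/2$ real settings. They then lie in a set of measure zero, and their law is at total variation distance one from the SK ensemble. In our scheme the medium supplies the randomness, and the SLM pays only for the departure from its natural statistics.

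The saving disappears when every coupling is pinned. Any matrix can be rescaled to $\|\mu\|\le\sqrt N$, and is then realised exactly with $O(N^2)$ phase-only pixels. This answers the question of Ref.~\cite{jacucci} at the same order as dense free-space encodings. That order also follows, for amplitude and phase modulation, from the reconfigurable operators of Matth\`es \emph{et al.} \cite{matthes}. For sparse fixed graphs the encoding of Ref.~\cite{sakellariou} remains cheaper.

On the mathematical side, the closest result known to us is that of Montanari and Zhou \cite{mz}. They bound the Wasserstein distance by which a data-dependent projection can move the empirical distribution of a Gaussian cloud. Theorem~\ref{th:low} applies a similar principle to the joint law of a Gram matrix. Bresler and Harbuzova \cite{bh} remove the dependence in Wishart-type data by digital processing, whereas here only the input phases may be changed.

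\section{Conclusion}

We have determined, up to constant factors, how many phases a scattering simulator needs in order to realise an ensemble of independent Gaussian couplings. The answer ranges from order $N$, for the SK model with prescribed means and fields, to order $N^2$, for a fully specified instance.

The analysis assumes an exactly known Gaussian transmission matrix and continuous phases, and the constants have not been optimised. The saving concerns the modulator, since $T$ must still be measured. One transmission matrix gives one disorder sample, and independent samples can be obtained from independent matrices. Collecting more modes also has a price, because the spin-dependent part of the SK signal is a fraction of order $\sqrt{N/M}$ of the total intensity. Sharp constants and the effect of mesoscopic correlations remain open.

\appendix

\section{Details of the bias calculation}\label{app:up}

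\subsection*{Standard estimates}

We use the following facts \cite{vershynin,ds,lm}.

(G1) An $L$-Lipschitz function of a standard vector has variance at most $L^2$. It exceeds its mean by $t$ with probability at most $e^{-t^2/2L^2}$.

(G2) The singular values of a real standard $p\times q$ matrix, $p\ge q$, lie within $\sqrt q+t$ of $\sqrt p$, except with probability $2e^{-t^2/2}$.

(G3) For the ensemble \eqref{eq:target}, $\|J^*-\mu\|\le C\sqrt N$, except with probability $e^{-N}$.

(G4) A $\chi^2$ variable with $k$ degrees of freedom lies within $2\sqrt{kt}+2t$ of $k$, except with probability $2e^{-t}$.

We also use Mirsky's inequality \cite{bhatia}. The Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance $\|\cdot\|_F$. The same holds for the eigenvalues of symmetric matrices.

\subsection*{Setting a few modes with phases only}

Phase-only linear systems are familiar in wireless communications \cite{ml,jy}. We need only a crude solvability bound, which we obtain from the iteration of Graves \cite{graves}.

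To solve $Ae^{\ii\psi}=b$, with $A$ a complex $r\times K$ matrix, start from $\psi^0=0$ and set
\begin{equation}\label{eq:iter}
y^l=b-Ae^{\ii\psi^l},\qquad \psi^{l+1}=\psi^l+\theta^l .
\end{equation}
Here $\theta^l$ is a real solution of $\ii A\theta=y^l$ of least maximum norm, found by linear programming. We say that the iteration \emph{succeeds} if it is well defined and $|y^{l+1}|\le|y^l|/2$ for all $l$. It then converges geometrically to an exact solution.

\begin{lemma}\label{lem:phase}
Let $A$ be standard and $K\ge Cr$. With probability at least $1-Ce^{-cK}$, the iteration succeeds for every $b$ with $|b|\le K/128$.
\end{lemma}

\begin{proof}
Let $B$ be the real $2r\times K$ matrix of the map $\theta\mapsto\ii A\theta$. It is standard. Gordon's min-max inequality \cite{gordon}, applied to $\lambda^TB\theta$ with $|\lambda|=1$ and $\theta\in\{\pm1\}^K$, gives
\[
\E\min_{|\lambda|=1}\|B^T\lambda\|_1\ge K\sqrt{2/\pi}-\sqrt{2rK}.
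\]
This minimum is $\sqrt K$-Lipschitz in $B$. By (G1) and (G2), outside probability $Ce^{-cK}$ we have
\[
\min_{|\lambda|=1}\|B^T\lambda\|_1\ge\frac K2,\quad \|A\|\le4\sqrt K,\quad |A\mathbf 1|\le\frac K{128},
\]
where $\mathbf 1$ is the all-ones vector. The function $\|B^T\lambda\|_1$ is the support function of $B[-1,1]^K$. This set therefore contains the ball of radius $K/2$, and $\|\theta^l\|_\infty\le2|y^l|/K$.

We have $|y^0|\le K/64$. If the residual has halved at each step before step $l$, then $\sum_{j\le l}\|\theta^j\|_\infty\le1/16$. All phases between $\psi^l$ and $\psi^{l+1}$ are then at most $1/16$ in modulus. Hence each component of
\[
\epsilon=e^{\ii\psi^{l+1}}-e^{\ii\psi^l}-\ii\theta^l
\]
has modulus at most $\|\theta^l\|_\infty/16$. Since $y^{l+1}=-A\epsilon$, we obtain $|y^{l+1}|\le K\|\theta^l\|_\infty/4\le|y^l|/2$.
\end{proof}

\subsection*{Shaping the field of one spin}

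Write the field of a tile as $v=(z'+v'')/\sqrt2$, where $z'$ and $v''$ come from its two halves. A half with $K$ segments has field $K^{-1/2}\sum_ka_ke^{\ii\psi_k}$. The normalised segment columns $a_k$ are independent and standard.

To obtain the law $\mathcal N(m,\Sigma)$ on $\mathbb{R}^n$, define by functional calculus
\[
L_1=\max(2\Sigma-I,0)^{1/2},\qquad L_2=\min(2\Sigma,I)^{1/2},
\]
so that $L_1^2+L_2^2=2\Sigma$. The rule has three steps.

i) Leave the first half unbiased, as one segment. From its field $z'$ compute
\[
d=\sqrt2\,m+(L_1-I)z' .
\]

ii) Let $U$ be the \emph{complex} span of $d$ and of the range of $L_2-I$. Let $r$ be its complex dimension. Draw a standard vector $\xi$ in $U$, independently of the second half.

iii) For $K=1,2,4,\dots,Q$, let $A$ contain the projections of the $a_k$ on $U$, in an orthonormal basis. Run the iteration \eqref{eq:iter} with $b=\sqrt K(L_2\xi+d)$, and stop at the first success. If every $K$ fails, keep $Q$ segments with zero bias. If $U=\{0\}$, one unbiased segment counts as a success.

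Reaching accuracy $\varepsilon$ takes a number of linear programs that is logarithmic in $1/\varepsilon$ for each $K$. Exact statements refer to the limit of the iteration.

\begin{lemma}\label{lem:tile}
The rule defines a vector $\tilde v$ with law exactly $\mathcal N(m,\Sigma)$, and $v=\tilde v$ whenever it succeeds. Put
\[
w^2=|m|^2+\|\Sigma^{1/2}-I\|_F^2 .
\]
There is an absolute constant $C_2\ge1$ with the following property. If $\|\Sigma\|\le8$ and $K$ is a power of two with $C_2(1+w^2)\le K\le Q$, then the rule succeeds with at most $K$ segments in the second half, except with probability $Ce^{-cK}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the projection of $v''$ on $U^\perp$. Condition on $z'$, on $\xi$ and on the $U$-components of all pixel columns of the second half. This fixes the segmentation and the phases, whether or not the rule succeeds. The $U^\perp$-components of the columns are still independent and standard. Since $U^\perp$ is a complex subspace, phase factors preserve their law, and $\zeta$ is standard in $U^\perp$.

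It follows that $z''=\xi+\zeta$ is standard in $\mathbb{R}^n$ and independent of $z'$. Therefore
\[
\tilde v=m+(L_1z'+L_2z'')/\sqrt2
\]
has law $\mathcal N(m,\Sigma)$. The symmetric matrix $L_2-I$ has its range in $U$, so $L_2\xi\in U$ and $L_2\zeta=\zeta$. On success,
\[
v''=L_2\xi+d+\zeta=L_2z''+d,
\]
which gives $v=\tilde v$.

Now let $\lambda$ be an eigenvalue of $\Sigma^{1/2}$, and let $\ell$ be the corresponding eigenvalue of $L_1$. If $\lambda^2\ge1/2$, then
\[
|\ell-1|=2|\lambda-1|\frac{\lambda+1}{\ell+1}\le4|\lambda-1|,
\]
because either $\lambda\le1$ or $\ell\ge\lambda$. If $\lambda^2<1/2$, then $\ell=0$ and the same bound holds. Only eigenvalues of this second kind contribute to the rank of $L_2-I$, and each adds more than $1/12$ to $w^2$. Thus
\[
r\le1+12w^2,\quad\|L_1-I\|_F\le4w,\quad\|L_1-I\|\le3 .
\]
Using $\|L_2\|\le1$ and (G1), we find
\[
|L_2\xi+d|\le\sqrt{2r}+6w+4t,
\]
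except with probability $2e^{-t^2/2}$. For $t=\sqrt K/1024$ and $C_2$ large, this gives $|b|\le K/128$. Given $z'$, the matrix $A$ is standard and $K\ge Cr$, so Lemma~\ref{lem:phase} applies.
\end{proof}

\subsection*{Assembling the couplings}

We now prove Theorem~\ref{th:up}. For the first tile take $m_1=0$ and $\Sigma_1=I$. At step $i>1$, let $\tilde V_i$ be the real matrix with columns $\tilde v_1,\dots,\tilde v_{i-1}$, and set
\[
\Gamma_i=\tilde V_i^T\tilde V_i/n,\qquad O_i=\tilde V_i\Gamma_i^{-1/2}/\sqrt n .
\]
The columns of $O_i$ are orthonormal. Let $\mu_i=(\mu_{ij})_{j<i}$ and $S_i=\mathrm{diag}(s_{ij})_{j<i}$. Apply the rule to tile $i$ with
\begin{align}
m_i&=O_i\Gamma_i^{-1/2}\mu_i,\\
\Sigma_i&=O_i\Gamma_i^{-1/2}S_i^2\Gamma_i^{-1/2}O_i^T+I-O_iO_i^T .
\end{align}
Tile $i$ is independent of the earlier steps. Given those steps, Lemma~\ref{lem:tile} shows that
\[
y_i=\tilde V_i^T\tilde v_i/\sqrt n=\Gamma_i^{1/2}O_i^T\tilde v_i
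\]
has law $\mathcal N(\mu_i,S_i^2)$. This law does not depend on the past. The matrix $J^*$ with lower-triangular rows $y_i$ therefore has exactly the target law, and $J=J^*$ if every tile succeeds.

The part of $\tilde v_i$ orthogonal to the earlier fields is standard in $n-i+1$ dimensions. In particular, $\Gamma_{i+1}$ is almost surely invertible. Calling the squared norm of this part $\chi_i$, we have
\begin{equation}\label{eq:norm}
|\tilde v_i|^2=y_i^T\Gamma_i^{-1}y_i+\chi_i .
\end{equation}

It remains to bound the cost of each step. Let $\mathcal G$ be the event that $\|J^*-\mu\|\le C\sqrt N$ and that $|\chi_i-(n-i+1)|\le4\sqrt{nN}$ for all $i$. By (G3) and (G4), it fails with probability at most $3Ne^{-N}$. On $\mathcal G$, Eq.~\eqref{eq:M} gives $|y_i|\le\|J^*\|\le\sqrt n/8$.

We claim that $\|\Gamma_i-I\|\le1/2$ for all $i$ on $\mathcal G$. If this holds up to step $i$, then Eq.~\eqref{eq:norm} gives
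\begin{equation}\label{eq:diag}
\delta_i:=\Big|\frac{|\tilde v_i|^2}{n}-1\Big|\le\frac{2|y_i|^2+N}{n}+4\sqrt{\frac Nn}\le\frac14 .
\end{equation}
The diagonal of $\Gamma_{i+1}-I$ is then bounded by $1/4$. Its off-diagonal part is a principal block of $J^*/\sqrt n$, of norm at most $1/8$. This proves the claim.

Equation~\eqref{eq:diag} also gives $\delta_i^2\le C(|y_i|^2+N)/n$. Moreover,
\[
\sum_i|y_i|^2\le\|\mu\|_F^2+\|J^*-\mu\|_F^2\le2D^2+CN^2 .
\]
Adding the diagonal and off-diagonal contributions,
\[
\|\Gamma_i-I\|_F^2\le C(D^2+N^2)/n .
\]

The eigenvalues of $\Sigma_i^{1/2}$ are the singular values of $\Gamma_i^{-1/2}S_i$, together with ones. Mirsky's inequality yields
\begin{align*}
\|\Sigma_i^{1/2}-I\|_F&\le\|\Gamma_i^{-1/2}S_i-I\|_F\\
&\le\sqrt2\,\|S_i-I\|_F+\|\Gamma_i-I\|_F .
\end{align*}
Also $|m_i|^2\le2|\mu_i|^2$. Hence, on $\mathcal G$,
\begin{equation}\label{eq:cost}
\|\Sigma_i\|\le8,\qquad w_i^2\le\beta_i:=C\Big(R_i^2+\frac{D^2+N^2}{n}\Big).
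\end{equation}
Since $D^2\le NR^2$ and $N\le n$,
\[
\beta_i\le C\Big(R^2+\frac{N^2}n\Big),\qquad\sum_i\beta_i\le C\Big(D^2+\frac{N^3}n\Big).
\]

Let $\mathcal A_i\supset\mathcal G$ be the event \eqref{eq:cost}. It is decided before tile $i$ is used. The hypothesis on $Q$ gives $Q\ge C_2(1+\beta_i)$. By Lemma~\ref{lem:tile}, the probability that $\mathcal A_i$ holds and tile $i$ fails is at most $Ce^{-cQ}$. So all tiles succeed, except with probability $CN(e^{-cQ}+e^{-N})$.

Finally, let $K_i$ be the number of segments in the second half of tile $i$, and put
\[
X_i=\mathbf 1_{\mathcal A_i}\big(K_i-2C_2(1+\beta_i)\big)_+ .
\]
For $x>0$, apply Lemma~\ref{lem:tile} at the largest power of two not exceeding $2C_2(1+\beta_i)+x$. This gives $\Pr(X_i>x\mid\text{past})\le Ce^{-cx}$, the probability being zero if that power exceeds $Q$. Hence $\E[e^{c'X_i}\mid\text{past}]\le e$ for a small absolute constant $c'$. By Markov's inequality, $\sum_iX_i\le2N/c'$ except with probability $e^{-N}$. Since $P=N+\sum_iK_i$, the theorem follows. \qed

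\section{Details of the lower bound}\label{app:low}

Let $V$ be the $n\times N$ matrix of fields and $J(V)$ its couplings. Let $Z$ be a standard $n\times N$ matrix, so that $J^0=J(Z)$ is the unbiased ensemble. For arrays of couplings, $|\cdot|$ denotes the Euclidean norm over pairs $j<i$. Every half tile has at least one segment, so $P\ge2N$.

\subsection*{Concentration over all biases}

\begin{lemma}\label{lem:unif}
Let $F$ be 1-Lipschitz in Frobenius norm. Except with probability $4e^{-P}$, every bias with at most $P$ segments satisfies $|F(V)-\E F(Z)|\le C\sqrt P$.
\end{lemma}

\begin{proof}
A segmentation is specified by $2N$ positive integers with sum at most $P$, so there are at most $2^P$ of them. Fix one. Then $v_i=A_ix_i$, where the $A_i$ are independent standard complex matrices and the $x_i$ are complex unit vectors of total dimension at most $P$. We allow all such $x=(x_i)$, which includes amplitude modulation. For fixed $x$, the matrix $V(x)$ is standard.

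We first recall Pisier's interpolation \cite{pisier}. Let $Y$ and $G$ be independent and standard, and let $Y_t$ have columns $y_i\cos(t\alpha_i)+g_i\sin(t\alpha_i)$, with $0\le\alpha_i\le\alpha$. The derivative $\dot Y_t$ is independent of $Y_t$, and its entries are independent with variance at most $\alpha^2$. Jensen's inequality gives
\begin{align}
\E e^{\lambda[F(Y_1)-F(Y_0)]}&\le\int_0^1\E e^{\lambda\nabla F(Y_t)\cdot\dot Y_t}\,dt\nonumber\\
&\le e^{\lambda^2\alpha^2/2}\label{eq:pisier}
\end{align}
for smooth $F$, and for Lipschitz $F$ by approximation.

This estimate requires real correlations between corresponding columns, whereas $v_i=A_ix_i$ and $v_i'=A_ix_i'$ have the complex correlation $\gamma_i=x_i^\dagger x_i'$. We therefore insert two intermediate points. Let $\delta=\max_i|x_i-x_i'|\le1/4$, so that $|\gamma_i-1|\le\delta$. With fresh standard vectors $g_i$, set
\begin{align*}
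u_i&=\sqrt{1-\delta}\,v_i+\sqrt\delta\,g_i,\\
u_i'&=\sqrt{1-\delta}\,v_i'+\sqrt\delta\,e^{\ii\varphi_i}g_i .
\end{align*}
Their correlation is $(1-\delta)\gamma_i+\delta e^{\ii\varphi_i}$. Because $|\mathrm{Im}\,\gamma_i|\le\delta$, some $|\varphi_i|\le\pi/2$ makes it real, and it is then at least $1-2\delta$.

Each link of the chain $v_i,u_i,u_i',v_i'$ now has a real correlation of at least $1-2\delta$, and so an angle of at most $\pi\sqrt\delta$. Three uses of Eq.~\eqref{eq:pisier} show that $F(V(x))-F(V(x'))$ has sub-Gaussian norm at most $C\sqrt\delta$. For $\delta>1/4$ the same bound follows from (G1).

In the metric $\sqrt\delta$, the index set has diameter at most $\sqrt2$. For $\varepsilon\le1$ it is covered by $(3/\varepsilon^2)^{2P}$ balls of radius $\varepsilon$. Dudley's tail inequality \cite[Theorem 8.1.6]{vershynin} bounds the oscillation of $F(V(x))$ by
\[
C\int_0^{\sqrt2}\sqrt{2P\ln(3/\varepsilon^2)}\,d\varepsilon+Ct\le C(\sqrt P+t),
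\]
except with probability $2e^{-t^2}$. Take $t^2=2P$. At one fixed $x$, (G1) gives $|F(V(x))-\E F(Z)|\le2\sqrt P$ except with probability $2e^{-2P}$. A union bound over the segmentations completes the proof.
\end{proof}

\subsection*{From fields to couplings}

\begin{lemma}\label{lem:coup}
Let $f$ be a 1-Lipschitz function of the couplings. Except with probability $8e^{-P}$, every bias with at most $P$ segments and $\|J\|\le\sqrt n$ satisfies $|f(J)-\E f(J^0)|\le C\sqrt P$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:J} gives
\[
|J(V)-J(V')|\le\frac{\|V\|+\|V'\|}{\sqrt n}\,\|V-V'\|_F .
\]
Let $\Pi$ clip the singular values at $3\sqrt n$. It is the projection on a convex set, so $F(V)=f(J(\Pi V))$ is 6-Lipschitz. We have $\|Z-\Pi Z\|_F\le\sqrt N(\|Z\|-3\sqrt n)_+$, and (G2) gives
\[
|\E F(Z)-\E f(J^0)|\le C\sqrt N .
\]

A bias might make a few fields very bright, so that $\Pi V\ne V$. To control them, consider the 1-Lipschitz function
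\[
\Phi(V)=\Big[\sum_i(|v_i|-\sqrt n)_+^2\Big]^{1/2}.
\]
By (G1), $\E\Phi(Z)\le\sqrt N$. Apply Lemma~\ref{lem:unif} to $F/6$ and to $\Phi$. On the resulting event, $\Phi(V)\le C\sqrt P$.

Let $V^\flat$ be $V$ with all columns of norm above $2\sqrt n$ set to zero. There are at most $\Phi^2/n$ such columns, and $\|V-V^\flat\|_F\le2\Phi$. Each row of $J$ has norm at most $\sqrt n$, so $|J(V)-J(V^\flat)|\le\Phi$. Furthermore,
\[
\|V^\flat\|^2\le4n+\sqrt n\,\|J\|\le5n,
\]
which gives $F(V^\flat)=f(J(V^\flat))$. Hence $|f(J(V))-F(V)|\le13\,\Phi\le C\sqrt P$, and the lemma follows.
\end{proof}

\subsection*{Three test functions}

We now prove Theorem~\ref{th:low}. Let $f$ be 1-Lipschitz. By (G3) and Eq.~\eqref{eq:M}, $\|J^*\|\le\sqrt n$ with probability at least $0.9$. The variance of $f(J^*)$ is at most 4, so $|f(J^*)-\E f(J^*)|\le7$ with probability at least $0.9$.

The couplings produced by the rule satisfy both inequalities with probability at least $0.8-0.5=0.3$. This exceeds $8e^{-P}$, so some outcome also satisfies the conclusion of Lemma~\ref{lem:coup}. Therefore
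\begin{equation}\label{eq:W1}
|\E f(J^*)-\E f(J^0)|\le C\sqrt P
\end{equation}
for every 1-Lipschitz $f$. We make three choices, omitting either of the first two if its denominator vanishes.

i) \emph{Means.} Take $f=\sum_{j<i}\mu_{ij}J_{ij}/|\mu|$. Since $\E J^0=0$, Eq.~\eqref{eq:W1} gives $|\mu|\le C\sqrt P$.

ii) \emph{Variances.} Take $f=\sum_{j<i}(s_{ij}-1)|J_{ij}|/|s-1|$. The entry $J^0_{ij}$ is distributed as $|z_j|g/\sqrt n$, where $z_j$ is a column of $Z$ and $g$ is an independent $\mathcal N(0,1)$ variable. By (G1), $\E|J^0_{ij}|=\sqrt{2/\pi}\,(1-\eta)$ with $0\le\eta\le1/n$. In the target, $\E|J^*_{ij}|$ differs from $\sqrt{2/\pi}\,s_{ij}$ by at most $|\mu_{ij}|$. The Cauchy-Schwarz inequality gives
\[
\E f(J^*)-\E f(J^0)\ge\sqrt{2/\pi}\,|s-1|-|\mu|-N/n .
\]
Together with i), this proves $D^2=|\mu|^2+|s-1|^2\le CP$.

iii) \emph{Triangles.} As in Ref.~\cite{bder}, the Wishart correlations are detected by cycles of length three. Let $\phi(x)$ be the cube of $x$ clipped to $[-24\sqrt N,24\sqrt N]$, and take
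\[
f=N^{-3/2}\,\mathrm{tr}\,\phi(J).
\]
The function $\phi$ is $CN$-Lipschitz, so $f$ is $C$-Lipschitz by Mirsky's inequality. Since $f$ is odd, $\E f(W)=0$, and
\[
|\E f(J^*)|\le C\,\E|J^*-W|\le CD .
\]

For the unbiased ensemble, $\E[(z_1\cdot z_2)(z_2\cdot z_3)(z_3\cdot z_1)]=n$. Hence
\[
\E\,\mathrm{tr}(J^0)^3=N(N-1)(N-2)/\sqrt n .
\]
To bound the effect of clipping, note that $\|J^0\|\le2\|Z^TZ-nI\|/\sqrt n$. For $u\ge1$, (G2) then gives $\|J^0\|\le6u^2\sqrt N$, except with probability $2e^{-(u-1)^2N/2}$. Integrating this tail over $u\ge2$ shows that clipping changes $\E f(J^0)$ by at most $CNe^{-cN}\le C$. Thus
\[
\E f(J^0)\ge\tfrac29N^{3/2}/\sqrt n-C .
\]
Equation~\eqref{eq:W1} and ii) now give $N^3/n\le CP$. Adding this to $D^2\le CP$ and $N\le P$ proves the theorem. \qed

\end{document}
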